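\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\homc}{{\mathcal Hom}}
\newcommand{\ext}{{\mathcal Ext}}
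\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\embdim}{embdim}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Deformations of demi-normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi, Franciosi and Pardini expressed the tangent sheaf and two graded pieces of $\cT^1_X=\ext^1(\Omega_X,\OO_X)$ through the gluing data of $X$, when $X$ is semi-smooth. We treat arbitrary demi-normal varieties, by means of an exact sequence whose other terms are built from the gluing data. From $\cT^1_X$ we split off the part that smooths the double locus, and we give closed formulas for it: on all demi-normal local complete intersections, and in codimension two on all Gorenstein semi-log-canonical varieties. As an application, the moduli stack is smooth at the stable Godeaux surfaces of type $(E_+)$ with a degenerate cusp.

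\medskip
\noindent{\em keywords:} demi-normal, semi-log-canonical, infinitesimal deformations, gluing
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first order deformations of a variety $X$ are assembled from the tangent sheaf $T_X$ and the sheaf $\cT^1_X:=\ext^1(\Omega_X,\OO_X)$. These two sheaves are also the input of smoothing criteria, such as the one of Tziolas for local complete intersections \cite{Tz10a}. The non-normal varieties at the boundary of moduli spaces are demi-normal. Following Koll\'ar \cite[Ch.~5]{Ko13}, one usually specifies them by a push-out square
\begin{equation}\label{eq:square}
\begin{CD}
\bar Y @>g>> Y\\
@VVV @VVV\\
\bar X @>f>> X
\end{CD}
\end{equation}
in which $f$ is the normalization and $\bar Y$, $Y$ are defined by the conductor. So one wants to read $T_X$ and $\cT^1_X$ from the \emph{gluing data} $(\bar X,\bar Y,g)$.

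Friedman \cite{Fr83} computed $\cT^1_X$ for simple normal crossings. For general normal crossings, Tziolas \cite{Tz10b} computed its pull-back to a log resolution. In \cite{Tz09} he found the degree of its $\mathbb Q$-Gorenstein version on the double curves of a semi-log-canonical (slc) surface, under restrictions which include that the Gorenstein points have embedding dimension at most $4$. Combinatorial descriptions exist for Stanley--Reisner schemes \cite{AC10} and for affine seminormal toric varieties \cite{ES26}.

Our starting point is the work of Fantechi, Franciosi and Pardini \cite{FFP20} on semi-smooth varieties, the case where $\bar X$, $\bar Y$ and $Y$ are all smooth. They determine $T_X$, the line bundle $\cT^1_X|_Y$ and the kernel of $\cT^1_X\to\cT^1_X|_Y$, and they expect similar results for other hypersurface singularities with smooth normalization.

Here we drop the smoothness of all three varieties. Let $\iota$ be the birational involution of $\bar Y$ over $Y$, and set
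\begin{gather*}
\cQ:=g_*\OO_{\bar Y}/\OO_Y,\qquad \cV:=\Omega_{Y^{(1)}}|_Y,\\
\cU:=\ker(\Omega_{\bar X}\to\Omega_{\bar Y/Y}),\qquad \cW:=\cU\times_{\cU|_{\bar Y}}g^*\cV,
\end{gather*}
where $Y^{(1)}$ is the push-out along $g$ of the first infinitesimal neighbourhood of $\bar Y$. Let $\cS\subset f_*\ext^1(\cW,\OO_{\bar X})$ be the subsheaf of sections that are $\iota$-invariant at the generic points of $\bar Y$ (see \S\ref{ssec:dc}). The first main result puts no condition on the singularities in codimension $\ge2$ (see Theorem \ref{thm:general}).

\begin{thm}\label{thm:A}
For every demi-normal variety $X$ there is a canonical exact sequence
\[
0\to T_X\to f_*T_{\bar X}\xrightarrow{\beta}\homc_Y(\cV,\cQ)\to\cT^1_X\to\cS\xrightarrow{\ob}\ext^1_Y(\cV,\cQ).
\]
Its global analogue computes $\Ext^1(\Omega_X,\OO_X)$.
\end{thm}

Let $\cM$ be the quotient of $\cT^1_X$ by the sections supported in codimension $\ge2$. It is a torsion free sheaf of rank one on $Y$, and it records how a deformation smooths the double locus. For $X$ Gorenstein, let $\omega^-$ be the line bundle on $Y$ of anti-invariant Poincar\'e residues. In Definition \ref{def:D} we attach to $\cV$ a sheaf $\cD(\cV)$, which is $(\det\cV)\inv$ when $\cV$ is locally free. The second main result is a closed formula for $\cM$ (see Theorems \ref{thm:lci} and \ref{thm:smoothnorm}).

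\begin{thm}\label{thm:B}
\begin{enumerate}
\item If $X$ is a demi-normal local complete intersection, then $\cM\cong\omega^-\otimes\cD(\cV)$.
\item Let $X$ be any variety, demi-normal or not, with hypersurface singularities and smooth normalization. Then $\cT^1_X$ has a filtration with successive quotients
\[
\cL:=\omega^-\otimes(\det\cV)\inv,\qquad \cL\otimes g_*(N_{\bar Y|\bar X}\inv|_R),\qquad \coker(f_*\cU^\vee\to\cV^\vee\otimes\cQ),
\]
where $R$ is the ramification scheme of $g$.
\end{enumerate}
\end{thm}

Part (ii) covers the whole class proposed in \cite{FFP20}. For semi-smooth and normal crossings varieties we get $\cT^1_X\cong\cS$, which identifies the sheaf itself and not only its graded pieces (Corollary \ref{cor:semismooth}).

Formula (i) fails for degenerate cusps of large embedding dimension. The third main result deals with all of them (see Theorem \ref{thm:slc}). Let $\nu\colon Y^\nu\to Y$ be the normalization and let $N^\nu$ be the normal sheaf of the map $\bar Y^\nu\to\bar X$.

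\begin{thm}\label{thm:C}
In characteristic $0$, let $X$ be slc, of any dimension, with $K_X$ Cartier in codimension $2$. Then
\[
(\nu^*\cT^1_X)^{\vee\vee}\cong\Nm(N^\nu)\Big(\sum m_ZZ\Big),
\]
where the coefficient of a prime divisor $Z\subset Y^\nu$ depends only on the transversal singularity:
\[
\begin{array}{c|cc|ccccc}
&\text{double}&\text{pinch}&\multicolumn{5}{c}{\text{degenerate cusp with invariant}}\\
&\text{crossing}&\text{point}&e=1&e=2&e=3&e=4&e\ge5\\ \hline
m_Z&0&1&4&2&1&0&-1
\end{array}
\]
\end{thm}

The invariant $e$ is defined in \eqref{eq:e}; for $e\ge3$ it is the embedding dimension. For surfaces, the entries with $e\le4$ are a form of the local contributions found in \cite{Tz09}. On a surface our results determine $\cM$ itself, and through index one covers they apply to every slc surface (Remark \ref{rem:qG}). We use them to settle a question left open in \cite[\S3.2]{FFP21}: the moduli stack is smooth, of dimension $8$, at the stable Godeaux surfaces of type $(E_+)$ with a degenerate cusp.

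Two limitations should be stated. At non-Gorenstein points, and at points of codimension $\ge3$ that are not complete intersections, we have Theorem \ref{thm:A} but no closed formula for $\cM$. Also, when $\coker\beta\neq0$ we do not compute the class of $\cT^1_X$ as an extension of $\ker(\ob)$ by $\coker\beta$.

The degeneration to the normal cone used in \cite{FFP20} is replaced here by the observation that $\Omega_X|_Y$ and, up to codimension two, $f^*\Omega_X$ can be written down from the gluing data. The determinant formula extends an adjunction argument of \cite[\S3]{Tz10b}. Theorem \ref{thm:B}(ii) also uses Piene's formula for the Jacobian ideal \cite{Pi79}. Its last quotient is familiar from the deformation theory of the map $f$, see \cite{Mo91, dJvS90}.

Section \ref{sec:glue} describes the differentials, and section \ref{sec:general} derives Theorem \ref{thm:A}. Sections \ref{sec:lci} and \ref{sec:slc} prove Theorems \ref{thm:B} and \ref{thm:C}. The application is in section \ref{sec:godeaux}. The normal forms of degenerate cusps are checked in the Appendix.

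\medskip
\noindent{\bf Notation and Conventions.}
We work over an algebraically closed field $\K$ of characteristic $\neq2$. A variety is a reduced separated scheme of finite type over $\K$, of pure dimension $n$. Codimension is measured in $X$ or $\bar X$. A coherent sheaf is \emph{small} if its support has codimension $\ge2$. A subscript $\eta$ denotes the sum of the stalks at the generic points of $Y$.

\section{Differentials of a glued variety}\label{sec:glue}

\subsection{Gluing data}
Let $X$ be a variety and let $I=f_*\bar I$ be the conductor, so that $I\subset\OO_X$ defines $Y$ and $\bar I\subset\OO_{\bar X}$ defines $\bar Y$. Then $\OO_X=f_*\OO_{\bar X}\times_{g_*\OO_{\bar Y}}\OO_Y$, and there is an exact sequence
\begin{equation}\label{eq:Q}
0\to\OO_X\to f_*\OO_{\bar X}\to\cQ\to0 .
\end{equation}
We write $N=N_{\bar Y|\bar X}$ for the dual of $\bar I/\bar I^2$ on $\bar Y$.

The variety $X$ is \emph{demi-normal} if it is $S_2$ and, outside a subset of codimension $\ge2$, it is smooth or has double crossings. In that case $Y$ and $\bar Y$ are reduced of pure codimension $1$, and $g$ is generically \'etale of degree $2$ \cite[\S5.1]{Ko13}. By the $S_2$ property, $\cQ$ is a torsion free $\OO_Y$-module. Hence $\OO_Y$ is the subsheaf of $g_*\OO_{\bar Y}$ of generically $\iota$-invariant functions.

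\subsection{The sheaves $\cU$, $\cV$ and $\cW$}
Let $Y^{(1)}$ be the thickening of $Y$ with structure sheaf $g_*(\OO_{\bar X}/\bar I^2)\times_{g_*\OO_{\bar Y}}\OO_Y$, and define $\cU,\cV,\cW$ as in the Introduction. The map $g^*\cV\to\cU|_{\bar Y}$ in the definition of $\cW$ sends $da$ to the class of $d\tilde a$, where $\tilde a$ is a lift of $a$ to $\OO_{\bar X}$. It is well defined by (i) and (ii) below.

\begin{lem}\label{lem:diff}
For any variety $X$:
\begin{enumerate}
\item $\cV=\Omega_X|_Y$, and the sequence $g_*(\bar I/\bar I^2)\to\cV\to\Omega_Y\to0$ is exact;
\item $\cU$ is the image of $f^*\Omega_X\to\Omega_{\bar X}$.
\end{enumerate}
If $X$ is demi-normal, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item the natural map $f^*\Omega_X\to\cW$ is surjective with small kernel;
\item if $\bar Y$ is Cartier or $\cV$ is torsion free, then
$\cV=g_*(\Omega_{\bar X}|_{\bar Y})\times_{g_*\Omega_{\bar Y}}\Omega_Y$.
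\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $I^2=f_*\bar I^2$, so $\OO_{Y^{(1)}}=\OO_X/I^2$. Since $d(I^2)\subset I\Omega_X$, we get $\cV=\Omega_X|_Y$. The sequence is the conormal sequence of $Y\subset X$.

(ii) For $c\in I$ and $a\in f_*\OO_{\bar X}$ one has $c\,da=d(ca)-a\,dc$, with $c$ and $ca$ in $\OO_X$. So $\bar I$ annihilates $\Omega_{\bar X/X}$. As $\bar Y=\bar X\times_XY$, it follows that $\Omega_{\bar X/X}=\Omega_{\bar Y/Y}$.

(iii) For a surjection of modules $W\to U$ with kernel $H$, the map $W\to U\times_{U/\bar IU}W/\bar IW$ is surjective with kernel $H\cap\bar IW$. Apply this to $f^*\Omega_X\to\cU$. The sheaf $H$ vanishes outside $\bar Y$. On the branch $\{v=0\}$ of a double crossing $\{uv=0\}$ we have $f^*\Omega_X=\Omega_{\bar X}\oplus\OO_{\bar Y}\,dv$ and $H=\OO_{\bar Y}\,dv$, so $H\cap\bar IW=0$ there.

(iv) Comparing the conormal sequences of $Y$ and $\bar Y$ shows that $\cV$ surjects onto the fibre product. It also shows that the kernel is a quotient of the small sheaf $g_*\ker(\bar I/\bar I^2\to\Omega_{\bar X}|_{\bar Y})$. Under either hypothesis the kernel is therefore zero.
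\end{proof}

\subsection{Double crossing points}\label{ssec:dc}
Let $X$ be demi-normal, and let $\cH$ be the kernel of $\cW\to\cU$. It is an $\OO_{\bar Y}$-module. Near a double crossing point, $X$ is \'etale locally given in $\A^{n+1}$ by $h:=uv=0$. Since $\Omega_X$ is the cokernel of $dh$, every $\OO_X$-module $\cF$ satisfies
\begin{equation}\label{eq:extdc}
\ext^1(\Omega_X,\cF)=\cF|_Y\cdot h\inv ,
\end{equation}
where $h\inv$ is the generator of the normal bundle dual to $h$.

On the branch $\{v=0\}$ the sheaf $\cH$ is generated by $dv$, the conormal direction of $Y$ in the other branch. So near such points $\cH=\iota^*N\inv$ and
\[
\ext^1(\cW,\OO_{\bar X})=\ext^1(\cH,\OO_{\bar X})=\homc(\cH,N)=N\otimes\iota^*N .
\]
The involution $\iota$ acts on $g_*(N\otimes\iota^*N)$ by exchanging the factors.

\begin{defn}
A section of $f_*\ext^1(\cW,\OO_{\bar X})$ is \emph{invariant} if its germs at the generic points of $Y$ are fixed by this action. The invariant sections form the sheaf $\cS$. The classes in $\Ext^1(\cW,\OO_{\bar X})$ that give invariant sections form the space $\Ext^1(\cW,\OO_{\bar X})^{\rm inv}$.
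\end{defn}

With a uniform choice of sign, the class $h\inv$ corresponds to $u\inv\otimes v\inv$ on one branch and to $v\inv\otimes u\inv$ on the other. By \eqref{eq:extdc}, at double crossing points the map $\cT^1_X\to\ext^1(\Omega_X,f_*\OO_{\bar X})$ is thus an isomorphism onto the invariant sections. This recovers the classical identification
\begin{equation}\label{eq:generic}
(\cT^1_X)_\eta=\Nm(N)_\eta,\qquad h\inv\mapsto u\inv\otimes v\inv ,
\end{equation}
where $\Nm$ is the norm for $g$. The same formula holds if only $h\equiv uv$ modulo $(u,v)^3$, because changing $u,v$ by elements of $(u,v)^2$ makes the congruence an equality.

We denote by $\cK$ the largest small subsheaf of $\cT^1_X$. Then $\cM=\cT^1_X/\cK$ is the image of $\cT^1_X$ in \eqref{eq:generic}.

\section{Computing $T_X$ and $\cT^1_X$ of a demi-normal variety}\label{sec:general}

Throughout this section $X$ is demi-normal. For a vector field $\xi$ on $\bar X$, let $\beta(\xi)\colon\cV\to\cQ$ send $da$ to the class of $\xi(a)$.

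\begin{thm}\label{thm:general}
There are canonical exact sequences:
\begin{enumerate}
\item $0\to T_X\to f_*T_{\bar X}\xrightarrow{\beta}\homc_Y(\cV,\cQ)\to\cT^1_X\to\cS\xrightarrow{\ob}\ext^1_Y(\cV,\cQ)$;
\item $0\to H^0(T_X)\to H^0(T_{\bar X})\to\Hom_Y(\cV,\cQ)\to\Ext^1(\Omega_X,\OO_X)$\\
\hspace*{\fill}$\to\Ext^1(\cW,\OO_{\bar X})^{\rm inv}\to\Ext^1_Y(\cV,\cQ)$;
\item $0\to\coker\beta\to\cK\to f_*\ext^1(\cU,\OO_{\bar X})\to\ext^1_Y(\cV,\cQ)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (ii). Then (i) follows by applying it to open subsets and sheafifying. Apply $\Hom(\Omega_X,-)$ to \eqref{eq:Q}. By Lemma \ref{lem:diff}(i), $\Hom(\Omega_X,\cQ)=\Hom_Y(\cV,\cQ)$. The map $f^*\Omega_X\to\Omega_{\bar X}$ has torsion kernel and small cokernel, and $\bar X$ is normal. Hence $\Hom(\Omega_X,f_*\OO_{\bar X})=H^0(T_{\bar X})$.

Next, $L_1f^*\Omega_X$ is a torsion sheaf, so adjunction gives
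\[
\Ext^1(\Omega_X,f_*\OO_{\bar X})=\Ext^1(f^*\Omega_X,\OO_{\bar X}).
\]
On a normal variety, $\Ext^i(\cF,\OO_{\bar X})=0$ for $\cF$ small and $i\le1$. By Lemma \ref{lem:diff}(iii) the group above is therefore $\Ext^1(\cW,\OO_{\bar X})$.

It remains to examine the map $\rho\colon\Ext^1(\cW,\OO_{\bar X})\to\Ext^1_X(\Omega_X,\cQ)$. Change of rings gives an exact sequence
\[
0\to\Ext^1_Y(\cV,\cQ)\to\Ext^1_X(\Omega_X,\cQ)\to\Hom_Y({\mathcal Tor}_1(\Omega_X,\OO_Y),\cQ).
\]
Since $\cQ$ is torsion free, an element of the last group vanishes if it does so at the generic points of $Y$. At those points $\cV$ is free, so $\ext^1_Y(\cV,\cQ)$ vanishes. Thus $\rho(x)$ lies in $\Ext^1_Y(\cV,\cQ)$ if and only if its germ in $\ext^1_X(\Omega_X,\cQ)_\eta$ is zero. This means that the germ of $x$ comes from $(\cT^1_X)_\eta$, which by \S\ref{ssec:dc} means that $x$ is invariant. In particular $\ker\rho$ consists of invariant classes. Taking for $\ob$ the restriction of $\rho$ to the invariant classes, we obtain (ii).

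(iii) The sequence $0\to\cH\to\cW\to\cU\to0$ gives
\[
0\to\ext^1(\cU,\OO_{\bar X})\to\ext^1(\cW,\OO_{\bar X})\to\ext^1(\cH,\OO_{\bar X}).
\]
The first term is small, because $\cU$ is locally free in codimension $1$. The last term equals $\homc(\cH,\K(\bar X)/\OO_{\bar X})$, so it has no nonzero small subsheaf. Hence $f_*\ext^1(\cU,\OO_{\bar X})$ is the largest small subsheaf of $\cS$. By \S\ref{ssec:dc} the kernel $\coker\beta$ of $\cT^1_X\to\cS$ is small. So $\cK$ is the preimage of $f_*\ext^1(\cU,\OO_{\bar X})$, and (iii) follows from (i).
\end{proof}

\begin{rem}\label{rem:tangent}
As $\cQ$ is torsion free, the condition $\beta(\xi)=0$ can be tested at double crossing points. There it says that $\xi$ is tangent to $\bar Y$ and that $\xi|_{\bar Y}$ is $\iota$-invariant. This is the description of $T_X$ given for semi-smooth varieties in \cite[Thm.~5.1]{FFP20}.
\end{rem}

\section{Local complete intersections}\label{sec:lci}

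When $X$ is Gorenstein we set $\omega^-:=\omega_X|_Y$. If $X$ is also demi-normal, then $f^*\omega_X=\omega_{\bar X}(\bar Y)$, and a local generator of $\omega_X$ has anti-invariant Poincar\'e residue along $\bar Y$ \cite[\S5.1]{Ko13}. So $\omega^-$ is the subsheaf of $g_*(\omega_{\bar X}(\bar Y)|_{\bar Y})$ of sections with anti-invariant residue.

\subsection{The determinant formula}
Let $X$ be demi-normal, so that $Y$ is reduced and $\cV$ has generic rank $n+1$. Choose locally a surjection $\OO_Y^m\to\cV$. Given $s=m-n-1$ elements $\rho_1,\dots,\rho_s$ of its kernel, consider the alternating form
\[
(v_0,\dots,v_n)\mapsto\det(\tilde v_0,\dots,\tilde v_n,\rho_1,\dots,\rho_s),
\]
where $\tilde v_i\in\OO_Y^m$ lifts $v_i\in\cV$. It does not depend on the lifts, since the kernel has generic rank $s$.

\begin{defn}\label{def:D}
$\cD(\cV)\subset(\bigwedge^{n+1}\cV)^\vee$ is the subsheaf generated by these forms.
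\end{defn}

As for Fitting ideals, the choice of surjection is irrelevant. Indeed, neither a change of basis nor the addition of a generator mapping to $0$ changes the subsheaf, and any two surjections are locally related by such moves. If $\cV$ is locally free, then $\cD(\cV)=(\det\cV)\inv$.

\begin{thm}\label{thm:lci}
Let $X$ be a demi-normal local complete intersection.
\begin{enumerate}
\item There is a canonical isomorphism $\cM\cong\omega^-\otimes\cD(\cV)$.
\item If $X$ has hypersurface singularities, then $\cV$ is locally free, $\cT^1_X|_Y\cong\omega^-\otimes(\det\cV)\inv$, and there is an exact sequence
\[
0\to T_X\to f_*T_{\bar X}\to\cV^\vee\otimes\cQ\to\cT^1_X\to\cS\to0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Locally, let $X$ be cut out in a smooth variety $M$ by a regular sequence $h_1,\dots,h_r$, with conormal bundle $C$. Then $\omega_X=\omega_M\otimes(\det C)\inv$. The map $\varphi\colon C|_Y\to\Omega_M|_Y$ has cokernel $\cV$, and $\varphi^\vee$ has cokernel $\cT^1_X|_Y$. Define $\theta\colon C^\vee|_Y\to\homc(\bigwedge^{n+1}\Omega_M|_Y,\omega^-)$ by
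\[
\theta(h_i^*)(\alpha)=(-1)^{i-1}\,\alpha\wedge dh_1\wedge\dots\wedge\widehat{dh_i}\wedge\dots\wedge dh_r\otimes(h_1\wedge\dots\wedge h_r)\inv .
\]
This is $\bigwedge^{r-1}\varphi$ combined with $C^\vee=\bigwedge^{r-1}C\otimes(\det C)\inv$, so it does not depend on the basis $h_i$. By Definition \ref{def:D} its image is $\omega^-\otimes\cD(\cV)$.

At a generic point of $Y$ the map $\varphi$ has rank $r-1$, and we can choose the basis so that $\varphi(h_1)=0$. Then the image of $\varphi^\vee$ is spanned by $h_2^*,\dots,h_r^*$, and this span is also the kernel of $\theta$. The image of $\theta$ is torsion free, so $\theta$ induces an isomorphism from $\cM$ onto it.

Replacing $M$ by $M\times\A^1_z$ and adding the equation $h_{r+1}=z$ does not change this isomorphism. Any two embeddings become \'etale locally isomorphic after finitely many such steps. Hence the local isomorphisms glue.

(ii) We may take $r=1$. Then $\varphi=0$, because $Y$ is reduced and contained in the singular locus. So $\cV=\Omega_M|_Y$ is locally free, and $\cT^1_X|_Y$ is invertible, hence equal to $\cM$. Now apply (i) and Theorem \ref{thm:general}(i).
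\end{proof}

\subsection{Hypersurface singularities with smooth normalization}
In this subsection $X$ need not be demi-normal, so $Y$ and $\bar Y$ may be non-reduced. Let $R\subset\bar Y$ be defined by the zeroth Fitting ideal of $\Omega_{\bar Y/Y}$, and let $J\subset\OO_X$ be the Jacobian ideal.

\begin{thm}\label{thm:smoothnorm}
Let $X$ be a variety with hypersurface singularities and smooth normalization. Then $\bar Y$ is Cartier, $\cV$ is locally free of rank $n+1$, and $\omega^-=\ker(\Tr\colon g_*\omega_{\bar Y}\to\omega_Y)$. There is a canonical filtration $\cT^1_X\supset\cF_1\supset\cF_2$ with
\begin{enumerate}
\item $\cT^1_X/\cF_1=\cT^1_X|_Y\cong\cL:=\omega^-\otimes(\det\cV)\inv$;
\item $\cF_1/\cF_2\cong\cL\otimes g_*(N\inv|_R)$;
\item an exact sequence $0\to T_X\to f_*\cU^\vee\to\cV^\vee\otimes\cQ\to\cF_2\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Duality for $f$ gives $f_*\omega_{\bar X}=I\omega_X$. Hence $\omega_{\bar X}=\bar I\cdot f^*\omega_X$ and $\bar Y$ is Cartier. Since $\bar X$ is Cohen--Macaulay, dualizing \eqref{eq:Q} gives $\omega^-=\ext^1(\cQ,\omega_X)$. Dualizing $0\to\OO_Y\to g_*\OO_{\bar Y}\to\cQ\to0$ identifies this sheaf with $\ker\Tr$.

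Let $\cR\subset\OO_{\bar X}$ be the zeroth Fitting ideal of $\Omega_{\bar X/X}$. The image of $\bigwedge^n\Omega_X\to\omega_X$ is $J\omega_X$, and the image of $f^*\bigwedge^n\Omega_X\to\omega_{\bar X}$ is $\cR\,\omega_{\bar X}$. This gives Piene's formula $J\OO_{\bar X}=\cR\bar I$. Setting $J':=f_*(\cR\bar I)$, we have $J\subset J'\subset I$. The sheaf $\cT^1_X$ is invertible on the scheme $V(J)$, and we put $\cF_1:=I\cT^1_X$ and $\cF_2:=J'\cT^1_X$.

(i) Locally $X=\{h=0\}\subset M$ with $M$ smooth. As $J\subset I$, the form $dh$ vanishes on $Y$. So $\cV=\Omega_M|_Y$, and the map $\theta$ of the previous proof, with $r=1$, is an isomorphism $\cT^1_X|_Y\to\cL$. It is independent of the embedding for the same reason as before.

(ii) We have $\cF_1/\cF_2=\cL\otimes f_*(\bar I/\cR\bar I)$. Fitting ideals commute with base change, so it suffices to show $\bar I\subset\cR$. We use the following result \cite[Thm.~5.9(i)]{HU88}, \cite[Thm.~4.8]{BKM90}. In a regular local ring, let $\mathfrak d$ be generated by a regular sequence of length $n$. Let $\mathfrak a\subsetneq\mathfrak d$ be generated by $s\ge n$ elements, expressed in that sequence by an $n\times s$ matrix $B$. If $\mathfrak a:\mathfrak d$ has height $\ge s$, then it is generated by $\mathfrak a$ and the $n\times n$ minors of $B$.

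Work at a point $(q,q)\in\bar X\times\bar X$. Let $\mathfrak d$ be the ideal of the diagonal, and let $\mathfrak a$ be the ideal of $\bar X\times_M\bar X$, which has $n+1$ generators. If $\mathfrak a=\mathfrak d$ then $\cR_q=(1)$ and there is nothing to prove. Otherwise the result applies, because $\mathfrak d/\mathfrak a$ is supported on $\bar Y\times_Y\bar Y$, which has dimension $n-1$. For $c\in I$ and $a\in f_*\OO_{\bar X}$, the element
\[
(c\otimes1)(a\otimes1-1\otimes a)=ca\otimes1-c\otimes a
\]
vanishes on $\bar X\times_X\bar X$. Hence $c\otimes1\in\mathfrak a:\mathfrak d$. On the diagonal $B$ restricts to the Jacobian matrix of $\bar X\to M$, so $c\in\cR_q$.

(iii) Since $\Omega_X$ has projective dimension $\le1$, we have $\ext^1(\Omega_X,f_*\OO_{\bar X})=\cT^1_X\otimes f_*\OO_{\bar X}$. The kernel of the map from $\cT^1_X$ to this sheaf is $\cF_2$. Apply $\homc(\Omega_X,-)$ to \eqref{eq:Q} and use Lemma \ref{lem:diff}(i),(ii).
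\end{proof}

\begin{cor}\label{cor:semismooth}
If $X$ is semi-smooth or has normal crossings, then $\cT^1_X\cong\cS$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:lci}(ii) we must show $\coker\beta=0$. By Theorem \ref{thm:smoothnorm}(iii) this means $J=J'$. For normal crossings, $J=I$. At a pinch point $u^2=v^2w$, with $(u,v,w)=(xy,y,x^2)$, the sheaf $J'$ is generated over $\OO_X$ by $xy,\,x^2y,\,y^2,\,xy^2$. These are $u,\,vw,\,v^2,\,uv$, and they lie in $J=(u,vw,v^2)$.
\end{proof}

\begin{rem}
Let $X$ be semi-smooth and write $\cQ=L\inv$. Then $\omega^-=\omega_Y\otimes L$, and $\cV$ is an extension of $\Omega_Y$ by $g_*N\inv$. So $\cL=L\otimes(\det g_*N\inv)\inv$, and Theorem \ref{thm:smoothnorm} gives back \cite[Thm.~5.5(i),(iii)]{FFP20}.
\end{rem}

\section{Semi-log-canonical varieties}\label{sec:slc}

In this section $\K$ has characteristic $0$, and $X$ is slc with $K_X$ Cartier in codimension $2$.

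\subsection{The statement}
A non-normal Gorenstein slc surface singularity is a double crossing point, a pinch point or a degenerate cusp \cite[Thm.~4.21]{KSB88}. Over a degenerate cusp $p$, each germ of $(\bar X,\bar Y)$ is formally a toric surface with its full boundary, and the boundary branches are glued in a cycle (see \cite{SB83}, \cite[\S3.3]{Ko13}). We set
\begin{equation}\label{eq:e}
e:=\sum_{q\in f\inv(p)}(\embdim_q\bar X-1).
\end{equation}

In any dimension, let $Z\subset Y^\nu$ be a prime divisor and let $z\in X$ be the image of its generic point. Choose a morphism from a neighbourhood of $z$ to $\A^{n-2}$ sending $z$ to the generic point. The \emph{transversal singularity} along $Z$ is that of the geometric generic fibre at a point over $z$. Its type and its invariant $e$ can be read from the strict henselization at $z$, so they do not depend on the morphism. Let $m_Z$ be given by the table in Theorem \ref{thm:C}.

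Let $N^\nu$ be the dual of the kernel of $\Omega_{\bar X}\otimes\OO_{\bar Y^\nu}\to\Omega_{\bar Y^\nu}$. It is reflexive of rank one. Its norm $\Nm(N^\nu)$ is obtained by pushing divisors forward along $\bar Y^\nu\to Y^\nu$.

\begin{thm}\label{thm:slc}
\begin{enumerate}
\item The identification \eqref{eq:generic} extends to an isomorphism $(\nu^*\cT^1_X)^{\vee\vee}\cong\Nm(N^\nu)(\sum m_ZZ)$.
\item If $X$ is a surface, then $\cM=\nu_*\big(\Nm(N^\nu)(\sum m_ZZ)\big)$ near the degenerate cusps with $e\ge5$. At all other points of $Y$ the surface is a complete intersection, and $\cM$ is given by Theorem \ref{thm:lci}.
\end{enumerate}
\end{thm}

\subsection{Degenerate cusps}
Let $A$ be the completed local ring of a degenerate cusp. We use continuous differentials, and note that all our sheaves commute with completion. The normalization is $\bar A=\prod_{i\in\Z/k}\bar A_i$, where each $\bar A_i$ is a completed toric ring.

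Recall the structure of such a ring. It has minimal monomial generators $y_0,\dots,y_\ell$, with $\ell\ge1$, and there are integers $a_j\ge2$ $(0<j<\ell)$ such that
\begin{equation}\label{eq:toric}
y_jy_{j'}=y_{j+1}\,y_{j'-1}\prod_{j<m<j'}y_m^{a_m-2}\qquad(j+2\le j').
\end{equation}
Every monomial has the form $y_j^ay_{j+1}^b$, and distinct generators have linearly independent exponents. The boundary consists of the $y_0$-axis and the $y_\ell$-axis. Along the $y_0$-axis $y_1$ vanishes to order $1$ and $y_j$ to order $\ge j$, so $dy_1$ generates $(N^\nu)\inv$ there. The situation along the other axis is symmetric.

Write $y_{i,j}$ for the generators of $\bar A_i$; then $e=\sum\ell_i$. List in cyclic order the generators $y_{i,j}$ with $0<j<\ell_i$ and the sums $y_{i,\ell_i}+y_{i+1,0}$, and call these elements $x_j$, $j\in\Z/e$. The $k$ sums are called \emph{axis coordinates}. For them we put $a_j=\infty$ and $x_j^\infty=0$. The following normal forms are well known; the notation is that of Pellikaan and Stevens \cite{St95}. A proof is in Appendix \ref{app}.

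\begin{prop}\label{prop:normal}
The generators can be chosen so that $A$ consists of the $(b_i)\in\bar A$ for which the restrictions of $b_i$ to the $y_{i,\ell_i}$-axis and of $b_{i+1}$ to the $y_{i+1,0}$-axis are the same power series. If $e\le4$ and $x_0$ is any axis coordinate, then $A$ is the complete intersection defined by:
\begin{itemize}
\item[$e\le2$:] $z^2-y^2(x_0^2-4y^a)$, where $y=y_0y_1$, $a=1$ if $e=1$, and $y=x_1$, $a=a_1$ if $e=2$;
\item[$e=3$:] $x_0x_1x_2-x_1^{a_1+1}-x_2^{a_2+1}$;
\item[$e=4$:] $h_1=x_1x_3-x_2^{a_2}$ and $h_2=x_0x_2-x_1^{a_1}-x_3^{a_3}$.
\end{itemize}
\end{prop}

The branches $Y_j$ of $Y$ correspond to the axis coordinates $x_j$. From here on, sums over $j$ run over these. Let $\eta_j$ be the generic point of $Y_j$, and let $\sigma_j$ be a generator of $\Nm(N^\nu)$ on $Y_j$.

Suppose $e\ge3$. Then $x_{j+1}$ vanishes to order $1$ along one preimage of $Y_j$ and to order $\ge2$ along the other. The same holds for $x_{j-1}$ with the preimages exchanged. Every $x_m$ with $m\neq j,j\pm1$ vanishes to order $\ge2$ along both. Therefore:
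\begin{itemize}
\item[(a)] we can take $\sigma_j=x_{j+1}\inv\otimes x_{j-1}\inv$;
\item[(b)] $dx_{j-1},dx_j,dx_{j+1}$ is a basis of $\cV_{\eta_j}$, and the other $dx_m$ vanish there;
\item[(c)] the image of $\Omega_A$ in $\cV_{\eta_j}$ is the $\K[[x_j]]$-span of this basis.
\end{itemize}
For (c), subtract from $b\in A$ a power series in $x_j$ so that $b$ vanishes on $Y_j$. The components of $db$ in the two conormal directions are then regular multiples of the generators $dx_{j\pm1}$.

Let $\tau$ be the torsion submodule of $\Omega_A$. At a double crossing $uv=0$ the torsion is generated by $u\,dv$, which maps to $0$ in $\cV$. Hence exterior differentiation induces an $A$-linear map $\delta\colon\tau\to\bigwedge^2\cV_\eta$. Its component at $\eta_j$ takes values in the line spanned by $du\wedge dv$, that is, by $dx_{j+1}\wedge dx_{j-1}$.

\begin{lem}\label{lem:torsion}
If $e\ge5$, then $\delta(\tau)=\bigoplus_j\K[[x_j]]\,dx_{j+1}\wedge dx_{j-1}$.
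\end{lem}

\begin{proof}
The inclusion $\subset$ follows from (c). For the other one it suffices, after renumbering, to find $\omega\in\tau$ such that $\delta\omega$ equals $dx_1\wedge dx_{-1}$ at $\eta_0$ and vanishes at the other $\eta_j$.

Assume first that on each component one of $x_1,x_{-1}$ is zero. Then $\omega=x_1dx_{-1}$ is torsion. By (b), $\delta\omega$ can be nonzero at $\eta_j$ only if $\{j+1,j-1\}=\{1,-1\}$. As $e\ge5$, this forces $j=0$.

Otherwise, $x_1,\dots,x_{e-1}$ restrict to consecutive generators of one component. Then $x_2,\dots,x_{e-2}$ are not axis coordinates, and they vanish on all other components. By \eqref{eq:toric}, $x_1x_{e-1}$ is a monomial $P$ in $x_2,\dots,x_{e-2}$ that is divisible by $x_2x_{e-2}$. Since $2\neq e-2$, on the given component we have
\[
d\log x_{e-1}=c\,d\log x_2+c'\,d\log x_{e-2}
\]
for some rational numbers $c,c'$. So the form
\[
\omega:=x_1\,dx_{e-1}-c\,\frac{P}{x_2}\,dx_2-c'\frac{P}{x_{e-2}}\,dx_{e-2}
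\]
vanishes generically on every component, that is, $\omega\in\tau$. By (b), $\delta\omega=dx_1\wedge dx_{-1}$ at $\eta_0$. The only other possible axis coordinates are $x_1$ and $x_{e-1}$, and for them $dx_0$ is one of the two factors of $dx_{j+1}\wedge dx_{j-1}$. But $d\omega$ does not involve $dx_0$. So by (b) again $\delta\omega$ vanishes at these points.
\end{proof}

\begin{prop}\label{prop:big}
If $e\ge5$, then $\cM\otimes A=\bigoplus_jx_j\K[[x_j]]\,\sigma_j$.
\end{prop}

\begin{proof}
The ring $A$ is Gorenstein of dimension $2$, and $\Omega_A/\tau$ is torsion free. By local duality $\Ext^2(\Omega_A/\tau,A)=0$. Also $\Ext^1(\Omega_A/\tau,A)$ has finite length, since $\Omega_A/\tau$ is maximal Cohen--Macaulay in codimension $1$. Let $K$ be the total ring of fractions of $A$. Then $\Ext^1(\tau,A)=\Hom(\tau,K/A)$ has no nonzero submodule of finite length. The long exact sequence of $\Ext$ now gives
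\[
\cM\otimes A=\Hom(\tau,K/A).
\]
Put $Q=\bar A/A$. In codimension $1$ a homomorphism $\tau\to K/A$ takes values in $Q$, since there $\tau$ is killed by $I$. As $\bar A$ is normal, it takes values in $Q$ everywhere. So $\cM\otimes A$ is the set of $s\in\Hom(\tau_\eta,Q_\eta)$ with $s(\tau)\subset Q$.

Identify $Q_\eta$ with $\bigoplus_j\K((x_j))$ by taking the difference of the restrictions to the two preimages of each $Y_j$, in the cyclic order. The two axes of one component have the same constant term, and this is the only constraint. Hence
\[
Q=\Big\{(b_j)\in\bigoplus_j\K[[x_j]]\ :\ \sum_jb_j(0)=0\Big\}.
\]
At a double crossing $h=uv$ we have $u\,dv=\varepsilon\,dh$, where $\varepsilon\in K$ is $1$ on the branch $v=0$ and $0$ on the other. So, up to sign, the homomorphism attached to $h\inv$ sends $u\,dv$ to the class of $\varepsilon$. In view of (a), an element $s=\sum s_j\sigma_j$ therefore sends a form $\omega$ with $\delta\omega=\sum b_j\,dx_{j+1}\wedge dx_{j-1}$ to $(\pm s_jb_j)_j$.

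By Lemma \ref{lem:torsion} the $b_j$ are arbitrary and independent. Thus $s(\tau)\subset Q$ if and only if every $s_j$ lies in $x_j\K[[x_j]]$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:slc}]
First let $X$ be a surface. Part (ii) follows from Propositions \ref{prop:normal} and \ref{prop:big}, and so does (i) at cusps with $e\ge5$. At the remaining points we express a generator of the image of $\cT^1_X$ on a branch $Y_0$ through $\sigma_0$, using \eqref{eq:generic}. The equalities below hold up to units.

At a double crossing, $h\inv=\sigma_0$. At a pinch point with $(u,v,w)=(xy,y,x^2)$ we have $h=(u+xv)(u-xv)$. So $h\inv=(xy)\inv\otimes(xy)\inv=w\inv\sigma_0$.

For $e\le2$ we have $h\equiv(z+x_0y)(z-x_0y)$ modulo $(y,z)^3$, so $h\inv=(x_0y)\inv\otimes(x_0y)\inv$. The conormal generator on either preimage of $Y_0$ is $y$ if $e=2$, and $y/x_0$ if $e=1$. Hence $h\inv=x_0^{-2}\sigma_0$ if $e=2$, and $h\inv=x_0^{-4}\sigma_0$ if $e=1$.

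For $e=3$ we have $h\equiv x_0x_1x_2$ modulo $(x_1,x_2)^3$, so $h\inv=x_0\inv\sigma_0$.

For $e=4$, at $\eta_0$ the equation $h_2=0$ defines a smooth threefold on which $h_1\equiv x_1x_3$ modulo $(x_1,x_3)^3$. So $h_1^*$ maps to $\sigma_0$. The other generator $h_2^*$ maps to $0$, because $\partial/\partial x_2$ sends $(h_1,h_2)$ to $(0,x_0)$ on $Y_0$. This proves (i) for surfaces.

In general, both sides of (i) are reflexive on $Y^\nu$, so it is enough to compare them at the generic point of each $Z$. Let $X'$ be the generic fibre of a morphism to $\A^{n-2}$ chosen as above. It is a surface over $F=\K(\A^{n-2})$. The exact sequence
\[
0\to\Omega_F\otimes\OO_{X'}\to\Omega_X|_{X'}\to\Omega_{X'/F}\to0
\]
gives a surjection $\cT^1_{X'/F}\to\cT^1_X|_{X'}$. At the generic points of $Y$ it is an isomorphism compatible with \eqref{eq:generic}. So $X$ and $X'/F$ have the same sheaf $\cM$. They also have the same $N^\nu$, since $\Omega_F\otimes\OO_{\bar Y^\nu}$ injects into $\Omega_{\bar Y^\nu}$. Finally, the base change to $\bar F$ is a limit of \'etale maps, so it preserves both sides. It yields an slc surface that is Gorenstein at the points over $z$, to which the first part applies.
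\end{proof}

\begin{rem}
Theorem \ref{thm:lci}(i) does not extend to all Gorenstein varieties. Take the cone over a polygon with $e\ge4$ sides. On $Y_0$ the relations in $\cV$ are $x_0\,dx_m=0$ for $m\neq0,\pm1$, and $\omega^-$ is generated by $dx_0/x_0$. So the image of $\omega^-\otimes\cD(\cV)$ on $Y_0$ is generated by $x_0^{e-4}\sigma_0$. For $e\ge6$ this differs from the generator $x_0\sigma_0$ of $\cM$.
\end{rem}

\begin{rem}\label{rem:qG}
On an slc surface of any index, the sheaf of first order $\mathbb Q$-Gorenstein deformations is locally the invariant part of $\cT^1$ of the index one cover \cite[\S3]{Ha04}. That cover is Gorenstein and slc, and our isomorphisms are canonical, hence equivariant. So Theorem \ref{thm:slc}(ii) determines this sheaf, modulo its subsheaf of finite length, on every slc surface.
\end{rem}

\section{Stable Godeaux surfaces with a degenerate cusp}\label{sec:godeaux}

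Let $\K=\mathbb C$. We recall a construction from \cite{FPR18}, in the form given in \cite[\S3.2]{FFP21}. Let $E$ be an elliptic curve with an endomorphism of degree $2$. Let $\bar X=S^2E$, and let $\pi\colon\bar X\to E$ be the Albanese map, a $\mathbb P^1$-bundle. The curve $\bar Y=Y_1\cup Y_2$ consists of two copies of $E$ meeting transversally at one point $q$. One has $Y_1^2=1$, $Y_2^2=0$, and $\pi|_{Y_i}$ has degree $i$. The involution $\iota$ exchanges the two curves and fixes $q$.

The resulting surface $X$ is a Gorenstein stable Godeaux surface of type $(E_+)$, with a degenerate cusp at $p=f(q)$. In \cite{FFP21} it is observed that $X$ is smoothable, and the irreducibility of the moduli space at $[X]$ is left open.

\begin{thm}
The moduli stack of stable surfaces is smooth of dimension $8$ at $[X]$.
\end{thm}

\begin{proof}
The curve $Y$ is elliptic and the cusp has $e=1$. By Theorem \ref{thm:slc}, $\cM$ is a line bundle of degree $1+0+4=5$. By Proposition \ref{prop:normal}, $\cK\cong I/J\cong\mathbb C[[x_0,y]]/(x_0y,\,x_0^2-6y)$ has length $3$. So $h^0(\cT^1_X)=8$ and $h^1(\cT^1_X)=0$.

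We claim that $T_X$ has no cohomology. Put $T:=T_{\bar X}(-\log\bar Y)$. Remark \ref{rem:tangent} gives
\[
0\to T_X\to f_*T\xrightarrow{\gamma}T_Y(-p)\to0,\qquad\gamma(\xi)=\xi|_{Y_1}-\xi|_{Y_2}.
\]
Both $Y_i$ are \'etale over $E$, so $d\pi$ gives
\[
0\to T_{\bar X/E}(-\bar Y)\to T\to\fm_q\otimes\pi^*T_E\to0 .
\]
The first term has degree $-1$ on the fibres of $\pi$, hence no cohomology. Therefore $H^0(T)=H^2(T)=0$ and $H^1(T)\cong H^1(T_E)$. Likewise $H^0(T_Y(-p))=0$ and $H^1(T_Y(-p))\cong H^1(T_Y)$.

In these terms $H^1(\gamma)$ is the difference of the pull-backs by the two maps $Y\cong Y_i\to E$. Use the first map to identify $Y$ with $E$. The second is then $t\mapsto\lambda t+c$ with $|\lambda|^2=2$, and $\lambda$ is not real because it preserves a lattice. It multiplies the generator $d\bar t\otimes\partial_t$ of $H^1(T_E)$ by $\bar\lambda/\lambda\neq1$. So $H^1(\gamma)$ is an isomorphism, and the claim follows.

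Since $X$ has hypersurface singularities, its cotangent complex is $\Omega_X$ and $\ext^2(\Omega_X,\OO_X)=0$. The local-to-global spectral sequence gives $\Ext^2(\Omega_X,\OO_X)=0$ and $\dim\Ext^1(\Omega_X,\OO_X)=8$. As $X$ is Gorenstein, all its infinitesimal deformations are deformations as a stable surface.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:normal}}\label{app}

\subsection{Choice of generators}
Fix a parameter on each branch of $Y$. On the two axes of $\bar A_i$ these parameters pull back to $\alpha y_0$ and $\alpha'y_\ell$, for some units $\alpha,\alpha'\in\bar A_i$. The group $\bar A_i^*$ is divisible. So there is a homomorphism from the character lattice to $\bar A_i^*$ sending $y_0$ to $\alpha$ and $y_\ell$ to $\alpha'$. Multiplying each monomial by its image defines an automorphism of $\bar A_i$ that preserves the boundary. After this change of generators, $\iota$-invariance is the condition in the statement.

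\subsection{The case $e\le2$}
Let $k=1$ and put $\zeta=y_0-y_e$. Then $\zeta^2=x_0^2-4y^a$ and $\bar A=\K[[x_0,y]]\oplus\zeta\,\K[[x_0,y]]$. The conductor is $y\bar A$, and $\iota$ changes the sign of $\zeta$. So $A=\K[[x_0,y]]\oplus z\,\K[[x_0,y]]$ with $z=y\zeta$. If $k=2$, then $A$ is the ring of two planes glued along both axes, which is given by $z^2=x_0^2x_1^2$.

\subsection{The case $e=3,4$}
We first show that for $e\ge3$ the $x_j$ generate the maximal ideal $\fm$ of $A$. The axis coordinates generate $\fm/I$, and $I$ is topologically spanned by the monomials that vanish on the boundary. So it suffices to show that each such monomial $\mu$ lies in $(x_j)_j+\fm^2$. Let $y_0,\dots,y_\ell$ be the generators of its component, and renumber so that $x_0$ is the axis coordinate involving $y_0$.

Suppose $\ell\ge2$. Then $\mu$ is some $x_j$, or lies in $I^2$, or up to symmetry equals $y_0^ay_1$ with $a\ge1$. In the last case $x_0^ax_1-\mu$ is zero if $k\ge2$. If $k=1$ it is a multiple of $y_1y_\ell$, which lies in $I^2$ by \eqref{eq:toric}, since $\ell=e\ge3$.

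Suppose $\ell=1$, so that $\mu=y_0^ay_1^b$ with $a,b\ge1$. Then $x_0^ax_1^b-\mu$ is zero, or it is a monomial in $I$ on a component with $e\ge3$ generators. That case has just been treated.

By \eqref{eq:toric}, the listed equations hold on every component. They define a two-dimensional complete intersection $A'$ of multiplicity $e$; for $e=4$ this is because the two initial quadrics have no common factor. By the above, $A'$ surjects onto $A$. The multiplicity of $A$ is at least the sum of the multiplicities of the $\bar A_i$, which is $\sum\ell_i=e$. So the kernel of $A'\to A$ has dimension $<2$. It is zero, because $A'$ is Cohen--Macaulay. \qed

\begin{thebibliography}{BKM90}

\bibitem[AC10]{AC10} K.~Altmann, J.~A.~Christophersen, {\em Deforming Stanley--Reisner schemes}, Math. Ann. {\bf 348} (2010), 513--537.

\bibitem[BKM90]{BKM90} W.~Bruns, A.~Kustin, M.~Miller, {\em The resolution of the generic residual intersection of a complete intersection}, J. Algebra {\bf 128} (1990), 214--239.

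\bibitem[dJvS90]{dJvS90} T.~de Jong, D.~van Straten, {\em Deformations of the normalization of hypersurfaces}, Math. Ann. {\bf 288} (1990), 527--547.

\bibitem[ES26]{ES26} K.~Egert, H.~S\"u{\ss}, {\em On the first-order deformations of seminormal affine toric varieties}, arXiv:2608.30671.

\bibitem[FFP20]{FFP20} B.~Fantechi, M.~Franciosi, R.~Pardini, {\em Deformations of semi-smooth varieties}, arXiv:2010.02296.

\bibitem[FFP21]{FFP21} B.~Fantechi, M.~Franciosi, R.~Pardini, {\em Smoothing semi-smooth stable Godeaux surfaces}, arXiv:2105.00786.

\bibitem[FPR18]{FPR18} M.~Franciosi, R.~Pardini, S.~Rollenske, {\em Gorenstein stable Godeaux surfaces}, Selecta Math. {\bf 24} (2018), 3349--3379.

\bibitem[Fr83]{Fr83} R.~Friedman, {\em Global smoothings of varieties with normal crossings}, Ann. of Math. {\bf 118} (1983), 75--114.

\bibitem[Ha04]{Ha04} P.~Hacking, {\em Compact moduli of plane curves}, Duke Math. J. {\bf 124} (2004), 213--257.

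\bibitem[HU88]{HU88} C.~Huneke, B.~Ulrich, {\em Residual intersections}, J. reine angew. Math. {\bf 390} (1988), 1--20.

\bibitem[Ko13]{Ko13} J.~Koll\'ar, Singularities of the minimal model program, Cambridge Tracts in Math. 200, Cambridge Univ. Press (2013).

\bibitem[KSB88]{KSB88} J.~Koll\'ar, N.~Shepherd-Barron, {\em Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem[Mo91]{Mo91} D.~Mond, {\em Vanishing cycles for analytic maps}, in: Singularity theory and its applications I, Lecture Notes in Math. 1462, Springer (1991), 221--234.

\bibitem[Pi79]{Pi79} R.~Piene, {\em Ideals associated to a desingularization}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer (1979), 503--517.

\bibitem[SB83]{SB83} N.~Shepherd-Barron, {\em Degenerations with numerically effective canonical divisor}, in: The birational geometry of degenerations, Progr. Math. 29, Birkh\"auser (1983), 33--84.

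\bibitem[St95]{St95} J.~Stevens, {\em Degenerations of elliptic curves and cusp singularities}, arXiv:alg-geom/9512014.

\bibitem[Tz09]{Tz09} N.~Tziolas, {\em $\mathbb Q$-Gorenstein deformations of nonnormal surfaces}, Amer. J. Math. {\bf 131} (2009), 171--193.

\bibitem[Tz10a]{Tz10a} N.~Tziolas, {\em Smoothings of schemes with nonisolated singularities}, Michigan Math. J. {\bf 59} (2010), 25--84.

\bibitem[Tz10b]{Tz10b} N.~Tziolas, {\em First order deformations of schemes with normal crossing singularities}, arXiv:1007.3038.

\end{thebibliography}
\end{document}
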